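# Gerbes over compact groups, homogeneous spaces and biquotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** All bundle gerbes with connection over an arbitrary compact connected Lie group are constructed uniformly. The charts are translates of the big Bruhat cell, and the transition line bundles are products of Deligne symbols of minors. The same symbols give all gerbes with connection over homogeneous spaces and biquotients of compact groups, up to constant phases determined by cohomological equations. This extends the construction of Gawędzki and Reis for central quotients of simple groups.

## 1. Introduction

The Wess–Zumino amplitude of a two-dimensional sigma model is the holonomy of a bundle gerbe with connection [1] on the target. Meinrenken [5] built a finite-dimensional model of this gerbe over every compact, simple, simply connected group. Gawędzki and Reis [6] descended it to central quotients by solving a cohomological equation for each Cartan type, and Krepski [7] added equivariance under conjugation. These constructions rest on the Weyl alcove, and in general they need principal bundles over the charts. For non-simple groups there are a spectral model for unitary groups [8], loop group models [9], and Brylinski's equivariant sheaves of groupoids [10], which come without explicit local data or curving.

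Here we use the Bruhat decomposition instead of the alcove and obtain two results.

- **Theorem 1** constructs every gerbe with connection over every compact connected Lie group, and over the quotients of such groups by finite subgroups of a maximal torus. The surjective submersion is a finite open cover. No case distinction is made and no equation remains to be solved.
- **Theorem 2** replaces the central subgroup of [6] by any compact group acting freely by two-sided translations. It yields every gerbe with connection over every connected homogeneous space or biquotient of a compact Lie group. The curving and the line bundle are explicit. The remaining phases obey equations that are solvable exactly when the curvature is integral.

Several ingredients are borrowed. The symbols are Deligne's [11], and the relations in Lemma 2 are geometric versions of those of Steinberg and Matsumoto [12, 13]. Brylinski [10] remarked that a Bruhat description of a gerbe is implicit in the multiplicative $K_2$-torsors of [14]; see [15] for a related cocycle on the classifying space. The gerbes below need not be multiplicative, although the proofs use multiplicativity on the simply connected group [16]. The curving is familiar from free-field realizations [17], and the gauging 2-form from coset models [18]. The descent argument follows the pattern of [6, 18]. For groups, the level restrictions and the counting of gerbes are known in substance from [19, 20, 21]; the contribution here is the construction.

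## 2. Gerbes on simply connected compact groups

Line bundles are hermitian and carry a unitary connection, locally $d-iA$, of curvature $dA$. Their isomorphisms preserve both structures. The isomorphism classes over $X$ form a group $\mathcal P(X)$.

**Definition.** A *gerbe* of curvature $H$ over $M$ consists of

1. a surjective submersion $\pi:Y\to M$, with fiber powers $Y^{[n]}$;
2. a 2-form $B$ on $Y$ with $dB=\pi^*H$;
3. a line bundle $L$ on $Y^{[2]}$ of curvature $p_2^*B-p_1^*B$;
4. an isomorphism $\mu:p_{12}^*L\otimes p_{23}^*L\to p_{13}^*L$ on $Y^{[3]}$, associative on $Y^{[4]}$.

We write $\mathcal I_\beta$ for the trivial gerbe with curving $\beta$. An isomorphism of gerbes means a stable isomorphism, taken up to 2-isomorphism. We use three standard facts [1–4].

**(G1)** A closed 3-form is a curvature if and only if its periods lie in $2\pi\mathbb Z$. A gerbe is determined up to isomorphism by its holonomy on closed surfaces. On the boundary of a 3-chain this holonomy is $\exp i\int H$. Flat gerbes are classified by $\mathrm{Hom}(H_2(M),U(1))$.

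**(G2)** The isomorphisms between two isomorphic gerbes form a torsor under the flat line bundles. The isomorphisms $\mathcal I_\beta\to\mathcal I_{\beta'}$ are the line bundles of curvature $\beta'-\beta$.

**(G3)** Let $\pi:Y\to M$ be a surjective submersion and $\mathcal T:\pi^*\mathcal G\to\mathcal I_B$ an isomorphism. Then $L=p_2^*\mathcal T\circ p_1^*\mathcal T^{-1}$ has a product $\mu$ such that $(Y,B,L,\mu)\cong\mathcal G$.

Let $G$ be compact, connected and simply connected, but not necessarily simple. Let $T$ be a maximal torus, $Q^\vee$ the coroot lattice and $\mathfrak t$ its real span. Boldface denotes complexification, and $N_\pm\subset\mathbf G$ are the standard maximal unipotent subgroups. We write $x_i(c)$, $y_i(c)$, $f^{\alpha_i^\vee}$ for the images of
$$\begin{pmatrix}1&c\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\c&1\end{pmatrix},\qquad\begin{pmatrix}f&0\\0&f^{-1}\end{pmatrix}$$
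in the $i$-th simple root subgroup $SL_2$. An element of the big cell $\mathcal O=N_-\mathbf TN_+$ factors uniquely as
$$g=n\,t(g)\,n^+,\qquad t(g)=\prod_i\Delta_i(g)^{\alpha_i^\vee}.$$
The generalized minors $\Delta_i$ are regular on $\mathbf G$, and $\mathcal O$ is the set where none of them vanishes.

A *level* is an invariant form $\kappa=\sum_j\mathsf k_j\,\mathrm{tr}_j$, with one real $\mathsf k_j$ for each simple factor. The form $\mathrm{tr}_j$ gives long roots squared length 2. Put $q(\lambda)=\frac12\kappa(\lambda,\lambda)$ and $q_i=q(\alpha_i^\vee)$. With wedge products understood, define
$$H(g)=\tfrac1{24\pi}\,\mathrm{Re}\,\kappa(g^{-1}dg,[g^{-1}dg,g^{-1}dg]),\qquad \rho(g,g')=-\tfrac1{4\pi}\,\mathrm{Re}\,\kappa(g^{-1}dg,\,dg'g'^{-1}).\tag{2.1}$$
On a compact simple group, $H=\frac{\mathsf k}{12\pi}\mathrm{tr}(g^{-1}dg)^3$. The Polyakov–Wiegmann identities are
$$H(gg')=H(g)+H(g')+d\rho(g,g'),\qquad \rho(g,g')+\rho(gg',g'')=\rho(g',g'')+\rho(g,g'g'').\tag{2.2}$$
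The periods of $H$ lie in $2\pi\mathbb Z$ exactly when all $q_i$ are integers. Such a level is called *integral*, and in this section $\kappa$ is integral.

To define symbols, take the trivial line bundle on $\mathbb C^2$ with $A=2\pi\,\mathrm{Re}(z\,dz')$ and divide it by the action
$$(z,z',w)\mapsto(z+j,\ z'+j',\ e^{2\pi ij\,\mathrm{Re}\,z'}w),\qquad j,j'\in\mathbb Z.$$
This gives a line bundle on $\mathbb C^*\times\mathbb C^*$ with coordinates $e^{2\pi iz},e^{2\pi iz'}$. Its pullback by two nowhere vanishing functions is the *symbol* $\{f,f'\}$. It has curvature $-\frac1{2\pi}\mathrm{Re}(d\log f\,d\log f')$. In $\mathcal P(X)$,
$$\{ff',f''\}=\{f,f''\}\{f',f''\},\qquad\{f,f'\}=\{f',f\}^{-1},\qquad\{-f,f\}=1.\tag{2.3}$$
Indeed, on the universal complex torus both sides of each identity have the same curvature and the same holonomies on the coordinate circles.

For the purpose of the proofs, fix any gerbe $\mathcal G$ of curvature $H$ on $\mathbf G$. It will not enter the final formulas. A *lift* of a smooth map $g:X\to\mathbf G$ is an isomorphism $\hat g:g^*\mathcal G\to\mathcal I_\beta$ for some 2-form $\beta=\beta(\hat g)$.

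**Lemma 1.** *The lifts over $X$ form a group, natural in $X$, whose product covers the pointwise product of maps and satisfies*
$$\beta(\hat g\hat g')=\beta(\hat g)+\beta(\hat g')+\rho(g,g').\tag{2.4}$$
*The lifts of $1$ form a central subgroup $\mathcal P(X)$, on which $\beta$ is the curvature. Constant maps have distinguished lifts with $\beta=0$, and so do maps into a unipotent subgroup. In each case these lifts respect products and conjugation by constants.*

Hats on unipotent elements denote the distinguished lifts. We omit hats on constants. By (G2) we have a uniqueness principle:

**(U)** Two lifts of the same map with the same $\beta$ differ by a flat line bundle. They coincide if $X$ is simply connected. They also coincide if $X=X_1\times X_2$ is connected and they agree on $X_1\times\{\mathrm{pt}\}$ and $\{\mathrm{pt}\}\times X_2$.

Choose an integer bilinear form $b$ on $Q^\vee$ with $b+b^T=\kappa$. Let $\chi_i$ be the character of $\mathbf T$ with differential $b(\alpha_i^\vee,\cdot)$. For $\tau=\prod_{i=1}^r\tau_i^{\alpha_i^\vee}$, put $\{\tau,t\}_b=\prod_i\{\tau_i,\chi_i(t)\}$. We lift $f^{\alpha_i^\vee}$ and $\tau$ by
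$$h_i(f)=\hat y_i\big(\tfrac{1-f}f\big)\,x_i(1)\,\hat y_i(f-1)\,\hat x_i\big(-\tfrac1f\big),\tag{2.5}$$
$$\sigma(\tau)=h_1(\tau_1)\cdots h_r(\tau_r)\prod_{i<j}\{\tau_i,\tau_j\}^{-b(\alpha_i^\vee,\alpha_j^\vee)}.\tag{2.6}$$

**Lemma 2.** *For maps $t,t'$ into $\mathbf T$ and $n$ into $N_+$ or $N_-$,*
$$\beta(\sigma(t))=\tfrac1{4\pi}\mathrm{Re}\,b(t^{-1}dt,t^{-1}dt),\qquad\sigma(t)\sigma(t')=\{t,t'\}_b\,\sigma(tt'),\tag{2.7}$$
$$\sigma(t)\,\hat n=\widehat{tnt^{-1}}\,\sigma(t).\tag{2.8}$$
*Suppose that $n$ maps into $N_-$ and that the functions $c$ and $f=\Delta_i(x_i(c)n)$ vanish nowhere. Then, for a map $n_1$ into $N_-$,*
$$\hat x_i(c)\,\hat n=\{c,f\}^{q_i}\,\hat n_1\,h_i(f)\,\hat x_i(c/f).\tag{2.9}$$

Both lemmas are proved in Appendix A. For maps into the big cell, set $s(g)=\hat n\,\sigma(t)\,\hat n^+$. Then
$$\beta(s(g))=\rho(nt,n^+)+\tfrac1{4\pi}\mathrm{Re}\,b(t^{-1}dt,t^{-1}dt).\tag{2.10}$$
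Lemma 2 gives
$$s(y_i(c)g)=\hat y_i(c)\,s(g),\qquad s(x_i(c)g)=\Big\{c^{-q_i}\chi_i(t(g)),\ \frac{\Delta_i(x_i(c)g)}{\Delta_i(g)}\Big\}\,\hat x_i(c)\,s(g),\tag{2.11}$$
the second identity holding wherever the symbol is defined.

Let $X$ now be a connected smooth complex variety. A *word* is a product of letters $\hat x_i(c)$, $\hat y_i(c)$ with $c$ regular on $X$. Constants are words. So are the distinguished lifts of regular maps into unipotent subgroups: conjugate the subgroup into $N_+$, factor the map into root elements, and conjugate each root to a simple one. Thus for regular $g$, the lift $s(g)$ is a word times a product of symbols.

**Lemma 3.** *Let $W$ be a word lifting $1$, and let $p\in X$. Replace each letter $\hat x_i(c)$ with $c(p)=0$ by $\hat x_i(c-1)\hat x_i(1)$, and write the result as $W_l\cdots W_1$. Choose a constant $g_0$ such that the maps $g_j$ underlying $W_j\cdots W_1g_0$, $0\le j\le l$, send $p$ into $\mathcal O$. Then, on a Zariski neighborhood of $p$,*
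$$W^{-1}=\prod_{j:\ W_j=\hat x_i(c)}\Big\{c^{-q_i}\chi_i(t(g_{j-1})),\ \frac{\Delta_i(g_j)}{\Delta_i(g_{j-1})}\Big\}.\tag{2.12}$$

**Proof.** The constant $g_0$ exists because $\mathcal O$ is open and dense. Apply (2.11) $l$ times and use $g_l=g_0$. $\square$

**Remark (gluing).** Such local formulas determine an actual line bundle. Suppose a class in $\mathcal P(X)$ is represented by given bundles $L_j$ on a finite open cover. Suppose also that all intersections of the cover are connected and contain a point $p_*$, as is the case for a Zariski cover. Choose a unit vector in each fiber at $p_*$. Parallel transport gives unique isomorphisms $L_j\to L_{j'}$ matching these vectors. By uniqueness they satisfy the cocycle condition, and the glued bundle represents the given class.

## 3. Gerbes on arbitrary compact connected groups

Let $\Lambda\supset Q^\vee$ be a full lattice in $\mathfrak t'=\mathfrak t\oplus\mathbb R^m$, and put
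$$Z=\Lambda/Q^\vee\subset T\times\mathbb R^m,\qquad T'=\mathfrak t'/\Lambda,\qquad G'=(G\times\mathbb R^m)/Z.$$
Every compact connected Lie group has this form with $Z$ central. We do not assume that $Z$ is central. In all cases $G'$ is a principal $T'$-bundle over the flag variety $G/T$.

Extend levels by zero on $\mathbb R^m$. A real bilinear form $b$ on $\mathfrak t'$ is *admissible of level* $\kappa$ if
$$b+b^T=\kappa,\qquad b(Q^\vee,\Lambda)\subset\mathbb Z.\tag{3.1}$$
Then $\kappa$ is integral, and the $\chi_i$ are characters of $\mathbf T'$.

For $a\in\mathbf G$, let $\mathcal O_a\subset G'$ consist of the classes of pairs $(g,\vartheta)$ with $ag\in\mathcal O$. Write $ag=n_a\,t(ag)\,n_a^+$ and define
$$t_a=t(ag)\,e^{2\pi i\vartheta}\in\mathbf T',\qquad B_a=\rho\big(n_at(ag),n_a^+\big)+\tfrac1{4\pi}\mathrm{Re}\,b(t_a^{-1}dt_a,t_a^{-1}dt_a).\tag{3.2}$$
Both are invariant under right multiplication by $Z$, so they are defined on $\mathcal O_a$.

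A *move* replaces $a$ by $ya$ with $y\in N_-$, or by $x_i(c)a$ with $c\in\mathbb C^*$. We attach to moves the line bundles
$$L_{a,\,ya}=1,\qquad L_{a,\,x_i(c)a}=\Big\{c^{-q_i}\chi_i(t_a),\ \frac{\Delta_i(x_i(c)ag)}{\Delta_i(ag)}\Big\}.\tag{3.3}$$

**Lemma 4.** *There are classes $L_{aa'}\in\mathcal P(\mathcal O_a\cap\mathcal O_{a'})$, for all $a,a'\in\mathbf G$, that agree with (3.3), have curvature $B_{a'}-B_a$, and satisfy $L_{aa'}L_{a'a''}=L_{aa''}$. Moreover $dB_a=H$. For each $p\in\mathcal O_a\cap\mathcal O_{a'}$ there is a chain of moves from $a$ to $a'$ all of whose charts contain $p$.*

The proof is in Appendix A. Thus $L_{aa'}$ is the product of the symbols (3.3) along any chain, wherever that product is defined. The domains of the chains are preimages of Zariski open subsets of $G/T$. Finitely many of them cover $\mathcal O_a\cap\mathcal O_{a'}$, and the gluing remark applies.

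Choose a finite set of elements $a$, including $1$, whose charts cover $G'$. Representatives of the Weyl group will do. Put
$$Y=\bigsqcup_a\mathcal O_a,\qquad B|_{\mathcal O_a}=B_a,\qquad L|_{\mathcal O_a\cap\mathcal O_{a'}}=L_{aa'}.$$
Choose unit vectors $e_{aa'}\in L_{aa'}$ over a point common to all charts. Let $\mu$ be the unique isomorphism sending $e_{aa'}\otimes e_{a'a''}$ to $e_{aa''}$. Call these data $\mathcal G_b$.

We also need the usual cup product gerbes. Let $\bar\Lambda$ be the projection of $\Lambda$ to $\mathbb R^m$, and let $\vartheta_j$ be coordinates in a basis of $\bar\Lambda$. The form $2\pi\,d\vartheta_1d\vartheta_2d\vartheta_3$ is the curvature of the following gerbe. Take two charts carrying branches of $\vartheta_1$, with curving $2\pi\vartheta_1d\vartheta_2d\vartheta_3$. Take $L=\{e^{2\pi i\vartheta_2},e^{2\pi i\vartheta_3}\}^{\vartheta_1'-\vartheta_1}$, with the product given by adding exponents. Tensor products of such gerbes give a gerbe $\mathcal C_\nu$ for each constant 3-form $\nu$ on $\mathbb R^m/\bar\Lambda$ with periods in $2\pi\mathbb Z$.

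**Theorem 1.**

*(a) For every admissible $b$, the data $\mathcal G_b$ form a gerbe of curvature $H$ over $G'$.*

*(b) Every gerbe over $G'$ is isomorphic to some $\mathcal G_b\otimes\mathcal C_\nu\otimes\mathcal I_\beta$. If its curvature is bi-invariant on $G\times\mathbb R^m$, one may take $\beta=0$.*

*(c) $\mathcal G_b\cong\mathcal G_{b'}$ if and only if $b-b'$ is alternating and integer-valued on $\Lambda$.*

*(d) A gerbe of curvature $H$ exists over $G'$ if and only if*
$$N\,q(\lambda)\in\mathbb Z\qquad\text{whenever }\lambda\in\Lambda,\ N\in\mathbb Z,\ N\lambda\in Q^\vee.\tag{3.4}$$
*In that case, take a basis $(e_j)$ of $\Lambda$ such that $N_1e_1,\dots,N_re_r$ is a basis of $Q^\vee$ and $N_1|N_2|\cdots|N_r$. An admissible form is given by*
$$b(e_j,e_j)=q(e_j),\qquad b(e_j,e_i)=\kappa(e_j,e_i),\qquad b(e_i,e_j)=0\qquad(i<j).\tag{3.5}$$

**Proof.** (a) By Lemma 4, only associativity is left. It holds at the common point, and the fourfold intersections are connected.

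(c) The universal cover of $G'$ is 2-connected, so $H_2(G')=H_2(Z)=\bigwedge^2Z$. This group is generated by the tori
$$\Sigma_{\lambda\lambda'}:(\theta,\theta')\mapsto e^{i\theta\lambda+i\theta'\lambda'}\in T'\subset G',\qquad\lambda,\lambda'\in\Lambda.$$
By (G1), a gerbe over $G'$ is therefore determined by its curvature and its holonomies on these tori. They lie in $\mathcal O_1$, and (3.2) gives
$$\mathrm{Hol}_{\mathcal G_b}(\Sigma_{\lambda\lambda'})=e^{-2\pi i\,\omega(\lambda,\lambda')},\qquad\omega=\tfrac12(b-b^T).\tag{3.6}$$
This proves (c).

(b) For the same reason, the sequence $0\to H^3(Z,\mathbb R)\to H^3(G',\mathbb R)\to H^3(G,\mathbb R)$ is exact. Hence every closed 3-form on $G'$ equals $H+\nu+d\beta$ for a real level $\kappa$ and a constant form $\nu$. The bi-invariant 3-forms are the forms $H+\nu$.

Given a gerbe, remove $\mathcal I_\beta$. Restriction to $T'$, where $H=0$, shows that $\nu$ has periods in $2\pi\mathbb Z$. Remove $\mathcal C_\nu$ as well. The remaining gerbe is flat on $T'$, so its holonomies there have the form (3.6) for a real alternating $\omega$.

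Let $\alpha\in Q^\vee$, and let $d_\alpha$ be a disc in $G$ bounded by the loop $e^{i\theta\alpha}$. The torus $\Sigma_{\alpha\lambda}$ bounds the solid torus $d_\alpha e^{i\theta'\lambda}$. By (2.2), the integral of $H$ over the latter is
$$\int\rho(e^{i\theta\alpha},e^{i\theta'\lambda})=\pi\kappa(\alpha,\lambda).$$
Consequently $\omega(\alpha,\lambda)+\frac12\kappa(\alpha,\lambda)\in\mathbb Z$, so $b=\frac12\kappa+\omega$ is admissible. The gerbe has the same curvature and toral holonomies as $\mathcal G_b$, and is therefore isomorphic to it.

(d) Condition (3.4) is necessary because $Nq(\lambda)=b(N\lambda,\lambda)$. Conversely, it implies that $N_jq(e_j)$ and
$$N_j\kappa(e_j,e_i)=N_j\big(q(e_i+e_j)-q(e_i)-q(e_j)\big)$$
are integers for $i<j\le r$. Hence (3.5) is admissible. $\square$

**Remark.** Any connected Lie group is diffeomorphic to the product of a maximal compact subgroup and a vector space. By (G1), a gerbe on this product is the pullback of its restriction to the subgroup, tensored with $\mathcal I_\beta$, where $\beta$ is the integral of the curvature along the radial homotopy. Theorem 1 therefore supplies all gerbes over all connected Lie groups.

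## 4. Gerbes on homogeneous spaces and biquotients

A *biquotient* $M$ is the orbit space of a compact connected Lie group under a freely acting compact group of transformations $g\mapsto k_1gk_2^{-1}$. The acting group may be disconnected. Every connected homogeneous space of a compact Lie group is a biquotient.

Let $J$ be the quotient of $G\times G$ by the diagonally embedded center. It acts on $G$ by $kg=k_1gk_2^{-1}$. The group $J\times\mathbb R^m$ acts on $P=G\times\mathbb R^m$, and $v(k)$ denotes the translation part of $k$. We show in Appendix B that, for suitable $G$ and $m$,
$$M=P/K,$$
where $K\subset J\times\mathbb R^m$ is closed, acts freely, contains a full lattice of pure translations, and has identity component $K^0\subset J$. In particular, $v$ is locally constant and $\Gamma=K/K^0=\pi_1(M)$.

Let $\Theta$ be the $\mathfrak k$-valued connection form of $P\to M$ defined by a bi-invariant metric. Consider levels satisfying
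$$\kappa(\eta_1,\eta_1)=\kappa(\eta_2,\eta_2)\qquad\text{for all }(\eta_1,\eta_2)\in\mathfrak k.\tag{4.1}$$
For a 1-form $\eta$ with values in $\mathfrak k$ or its complexification, put
$$R(\eta,g)=-\tfrac1{4\pi}\mathrm{Re}\big[\kappa(\eta_1,dg\,g^{-1})+\kappa(\eta_2,g^{-1}dg)-\kappa(g^{-1}\eta_1g,\eta_2)\big],$$
$$\varrho(k,g)=R(k^{-1}dk,g),\qquad C=R(-\Theta,g).\tag{4.2}$$
Choose $K$-invariant real linear forms $\phi_1,\dots,\phi_m$ on $\mathfrak k$ and real numbers $\nu_{jll'}$. Set
$$A_j=\phi_j(\Theta)+\sum_{l,l'}\nu_{jll'}\,\vartheta_l\,d\vartheta_{l'},\qquad\bar H=H+dC+\sum_jd\vartheta_j\,dA_j.\tag{4.3}$$

**Lemma 5.** *For variable $k,k'\in K$ and $p=(g,\vartheta)\in P$,*
$$H(kg)=H(g)+d\varrho(k,g),\qquad\varrho(k'k,g)=\varrho(k',kg)+\varrho(k,g),\qquad C(kp)=C(p)-\varrho(k,g).\tag{4.4}$$
*The forms $dA_j$ and $\bar H$ descend to $M$. Every class in $H^3(M,\mathbb R)$ contains a form $\bar H$.*

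From now on $\kappa$ is integral. Choose representatives $k_\gamma$, $\gamma\in\Gamma$, of the components of $K$, with the unit representing $K^0$. Put $\mathbf K=\bigsqcup_\gamma k_\gamma\mathbf K^0$. After conjugation, a maximal torus $S$ of $K^0$ lies in the image of $T\times T$. Its cocharacters are pairs of coweights $\lambda=(\lambda_1,\lambda_2)$ with $\lambda_1-\lambda_2\in Q^\vee$. Fix a basis of them.

Let $\mathrm{act}$ and $\mathrm{pr}$ be the action and projection maps $\mathbf K\times\mathbf G\to\mathbf G$. An isomorphism
$$\mathcal A:\mathrm{act}^*\mathcal G\to\mathrm{pr}^*\mathcal G\otimes\mathcal I_\varrho$$
turns a map $k:X\to\mathbf K$ and a lift $\hat g$ into a lift $k\cdot\hat g$ of $kg$. Its 2-form is $\beta(\hat g)+\varrho(k,g)$.

**Lemma 6.** *There is an isomorphism $\mathcal A$ obeying the following rules.*

*(i) If $k$ is constant or maps into a unipotent subgroup, then $k\cdot\hat g=\hat k_1\hat g\,\hat k_2^{-1}$.*

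*(ii) For each basis cocharacter $\lambda$, there is a constant $\epsilon_\lambda\in U(1)$ such that*
$$f^\lambda\cdot\hat g=\{\epsilon_\lambda,f\}\,\sigma(f^{\lambda_1-\lambda_2})\,\mathrm{Ad}(f^{\lambda_2})\hat g.$$
*Here $\mathrm{Ad}(f^{\lambda_2})$ respects products, fixes $\mathcal P(X)$, and multiplies the arguments of $\hat x_i$ and $\hat y_i$ by $f^{\alpha_i(\lambda_2)}$ and $f^{-\alpha_i(\lambda_2)}$, respectively.*

*(iii) If $k$ maps into $\mathbf K^0$, and $k'$ maps into $\mathbf K^0$ or equals some $k_\gamma$, then $(k'k)\cdot\hat g=k'\cdot(k\cdot\hat g)$.*

*The $\epsilon_\lambda$ may be any solution of the following solvable system. For each simple coroot of $K^0$, its action on the lift $1$ computed from (ii) must agree with its action computed from (i) through the factorization (2.5) in $\mathbf K^0$.*

Lemmas 5 and 6 are proved in Appendix B. Each equation of the system fixes a monomial in the $\epsilon_\lambda$ to be a holonomy computed by Lemma 3. Translates of the big cell of $\mathbf K^0$ cover $\mathbf K$. Hence the rules express $k\cdot W$, for a word $W$, Zariski-locally as a word times symbols.

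Take a finite cover of $G$ by charts $\mathcal O_a$. Put $s_a(g)=a^{-1}s(ag)$, so that $\beta(s_a)=B_a$. Define
$$Y=\bigsqcup_a\mathcal O_a\times\mathbb R^m\longrightarrow M,\qquad B=B_a+C+\sum_j\vartheta_j\,dA_j.\tag{4.5}$$
The points of $Y^{[2]}$ are pairs $(p,kp)$ with $g\in\mathcal O_a$ and $kg\in\mathcal O_{a'}$. Write $\mathbf 1_A$ for the trivial line bundle with connection form $A$, and set
$$L=s_{a'}(kg)\,\big(k\cdot s_a(g)\big)^{-1}\otimes\mathbf 1_{\sum_jv_j(k)A_j(p)}.\tag{4.6}$$
The first factor is defined on a Zariski open subset of $\mathbf K\times\mathbf G$. Lemmas 3 and 6 write it locally as an explicit product of symbols of regular functions, and the gluing remark makes it a line bundle. By (4.4), $L$ has curvature $p_2^*B-p_1^*B$.

It remains to find the product. At the points $(p,kp,k'kp)$ of $Y^{[3]}$, the bundle
$$\delta L=p_{12}^*L\otimes p_{23}^*L\otimes p_{13}^*L^{-1}$$
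has two factors. One is the ratio of the two isomorphisms defining $(k'k)\cdot\hat g$ and $k'\cdot(k\cdot\hat g)$. The other is the trivial bundle with the closed connection form $\sum_jv_j(k')(A_j(kp)-A_j(p))$. Both are flat and defined on all of $K\times K\times P$. Since $P$ is simply connected, $\delta L$ is the pullback of a flat bundle $D$ on $K\times K$, which Lemma 3 computes.

We may twist $L$ by a flat bundle $F$ on $K$, that is, by one character of $\pi_1(K^0)$ for each component. An isomorphism $\mu^0$ as in item 4 of the definition, not yet associative, exists for $L\otimes F$ exactly when
$$F(k)\,F(k')\,F(k'k)^{-1}=D(k,k')^{-1}.\tag{4.7}$$
Fix $\mu^0$ by its value at one point of each component of $Y^{[3]}$.

The components of $Y^{[n]}$ are labeled by $n$ charts and $n-1$ elements of $\Gamma$, because the complement of each chart in $G$ has real codimension two. They form the nerve of a discrete groupoid equivalent to $\Gamma$. The relation
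$$\mu^0\circ(\mu^0\otimes\mathrm{id})=U\,\mu^0\circ(\mathrm{id}\otimes\mu^0)$$
defines a $U(1)$-valued 3-cocycle $U$ on this groupoid. For a 2-cochain $u$, the product $u\mu^0$ is associative exactly when
$$\delta u=U.\tag{4.8}$$
This equation is solvable if and only if the restriction of $U$ to one chart is trivial in $H^3(\Gamma,U(1))$.

**Theorem 2.** *Let $M$ be a biquotient.*

*(a) After tensoring with some $\mathcal I_\beta$, every gerbe over $M$ has a curvature $\bar H$ of the form (4.3) with $\kappa$ integral.*

*(b) Each solution $(F,u)$ of (4.7) and (4.8) gives a gerbe $(Y,B,L\otimes F,u\mu^0)$ of curvature $\bar H$. Every gerbe of curvature $\bar H$ is isomorphic to one of these.*

*In particular, the equations are solvable exactly when the periods of $\bar H$ lie in $2\pi\mathbb Z$.*

**Proof.** Part (a) follows from Lemma 5. The level is integral because the gerbe pulls back to $G$. The first statement of (b) was established above.

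Let $\mathcal G_M$ have curvature $\bar H$, and put $\mathcal G_P=\mathcal G\otimes\mathcal I_{C+\sum\vartheta_jdA_j}$ on $P$. Since $H_2(P)=0$, there is an isomorphism $\Psi$ from the pullback of $\mathcal G_M$ to $\mathcal G_P$. Composing $\Psi$ with the $s_a$ trivializes $\mathcal G_M$ over $Y$, with curving $B$. By (G3), $\mathcal G_M\cong(Y,B,L',\mu')$, where
$$L'=s_{a'}(kg)\circ\big(\mathrm{act}^*\Psi\circ\mathrm{pr}^*\Psi^{-1}\big)\circ s_a(g)^{-1}.$$
The middle term is an isomorphism $\mathrm{pr}^*\mathcal G_P\to\mathrm{act}^*\mathcal G_P$ over all of $K\times P$. By (4.4), so is $\mathcal A^{-1}\otimes\mathbf 1_{\sum v_jA_j}$. By (G2) they differ by a flat bundle, which is pulled back from a flat bundle $F$ on $K$.

Thus $L'\cong L\otimes F$. The existence of $\mu'$ gives (4.7). On each component of $Y^{[3]}$, $\mu'$ is a constant multiple $u\mu^0$, and its associativity gives (4.8). The last assertion follows from (G1). $\square$

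## 5. Levels and cocycles

### 5.1. Semisimple groups

Let $Z$ be central and $\kappa$ integral. Then $q(\lambda)$ modulo $\mathbb Z$ depends only on $z=e^{2\pi i\lambda}$, so (3.4) is one condition for each $z\in Z$, with $N$ the order of $z$. For simple groups it reads as follows.

| Type | $N$ | $\mathrm{tr}\,\lambda^2$ | Condition |
|---|---|---|---|
| $A_r$, $r+1=NN'$ | $N$ | $N'(N-1)/N$ | $\mathsf kN'(N-1)$ even |
| $B_r$, or vector class of $D_r$ | 2 | 1 | none |
| $C_r$ | 2 | $r/2$ | $\mathsf kr$ even |
| spinor class of $D_r$, $r$ odd | 4 | $r/4$ | $\mathsf k$ even |
| spinor class of $D_r$, $r$ even | 2 | $r/4$ | $\mathsf kr/2$ even |
| $E_6$ | 3 | $4/3$ | none |
| $E_7$ | 2 | $3/2$ | $\mathsf k$ even |

These are the levels of [6, 19]. For several simple factors, the contributions to $q$ add. For example, the quotient of $SU(N)\times SU(N)$ by the diagonal center requires $(\mathsf k_1+\mathsf k_2)(N-1)$ to be even.

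By Theorem 1(c), the gerbes of a given allowed level form a torsor under $\mathrm{Hom}(\bigwedge^2Z,U(1))$. This includes the two basic gerbes of [6] over $Spin(4n)/(\mathbb Z_2\times\mathbb Z_2)$.

### 5.2. Lens spaces

For $SU(2)/\mathbb Z_N$, condition (3.4) says that $N$ divides $\mathsf k$. The two charts $g_{11}\ne0$ and $g_{11}+g_{21}\ne0$ suffice. The transition bundle is the single symbol
$$\{\,g_{11}^{\mathsf k},\ 1+g_{21}/g_{11}\,\}.$$

### 5.3. Simply connected biquotients

Here $K$ is connected and $m=0$. Rule (iii) makes $D$ trivial, and every character $F$ of $\pi_1(K)$ solves (4.7). Normalize $\mu^0$ as in Section 3, at a point with $k=k'=1$. Then $U=1$, and $u=1$ solves (4.8). Any other solution is a coboundary and gives an isomorphic gerbe. Thus every integral level satisfying (4.1) occurs, and its gerbes are the $(Y,B,L\otimes F,\mu^0)$.

### 5.4. Arbitrary finite quotients

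Let $K=\Gamma$ be finite. Then $\bar H=H$, and (4.1) and (4.7) impose nothing. In the chart $a=1$ the line bundles are
$$L_\gamma=s(\gamma g)\,\big(\gamma_1s(g)\gamma_2^{-1}\big)^{-1}.$$
In the connected set $\bigcap_\gamma\gamma\mathcal O_1$, choose a point $g_*$ and paths $\ell_\gamma$ from $g_*$ to $\gamma g_*$. Choose unit vectors $e_\gamma\in L_\gamma$ over $g_*$, and write $e_\gamma[\ell]$ for their parallel transport along $\ell$. Normalize $\mu^0$ by
$$e_\gamma\otimes e_{\gamma'}[\ell_\gamma]\mapsto e_{\gamma'\gamma}.$$
Transporting the normalization for $(\gamma',\gamma'')$ along $\ell_\gamma$ shows that $\mu^0\circ(\mathrm{id}\otimes\mu^0)$ sends
$$e_\gamma\otimes e_{\gamma'}[\ell_\gamma]\otimes e_{\gamma''}[\ell_{\gamma'}+\gamma'\ell_\gamma]\quad\text{to}\quad e_{\gamma''\gamma'\gamma}.$$
The other bracketing does the same with the last factor replaced by $e_{\gamma''}[\ell_{\gamma'\gamma}]$. Therefore
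$$U_{\gamma,\gamma',\gamma''}=\mathrm{hol}_{L_{\gamma''}}\big(\ell_{\gamma'}+\gamma'\ell_\gamma-\ell_{\gamma'\gamma}\big).\tag{5.1}$$

Unlike in (3.4), the obstruction cannot always be tested on cyclic subgroups. For the quaternion group $Q_8\subset SU(2)$, the cyclic subgroups require only $4|\mathsf k$. The period of $H$ on $SU(2)/Q_8$ is $2\pi\mathsf k/8$, so (4.8) is solvable exactly when $8|\mathsf k$.

## 6. Conclusions

Formulas (3.2) and (3.3), together with cup product gerbes and global 2-forms, give every gerbe with connection over every compact connected Lie group. For simple groups they give the gerbes of [6], up to isomorphism, on an ordinary open cover. Formulas (4.5) and (4.6) extend the construction to all biquotients.

The phases were found in closed form for groups, for their quotients by finite subgroups of a maximal torus, and for simply connected biquotients. For a general fundamental group we have reduced the problem to (4.7) and (4.8), and proved that their solutions give all gerbes. We have not given a closed formula for those solutions. The system is finite whenever $\pi_1(M)$ is finite.

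## Appendix A

**Proof of Lemma 1.** Let $\mathrm m$ be the multiplication of $\mathbf G$. All powers of $\mathbf G$ are 2-connected. By (2.2), (G1) and (G2), there is a unique isomorphism
$$\mathcal M:\mathrm m^*\mathcal G\to p_1^*\mathcal G\otimes p_2^*\mathcal G\otimes\mathcal I_\rho$$
over $\mathbf G^2$. Define $\hat g\hat g'=(\hat g\otimes\hat g'\otimes\mathrm{id})\circ(g,g')^*\mathcal M$. This gives (2.4). Uniqueness of isomorphisms over $\mathbf G^3$ gives associativity.

Over a point each element has exactly one lift, so constants lift multiplicatively. Uniqueness over $\{1\}\times\mathbf G$ and $\mathbf G\times\{1\}$ shows that the constant $1$ is a unit. By (G2), $\mathcal P(X)$ acts simply transitively on the lifts of a given map. This action is multiplication, on either side, by the lifts of $1$. Pulling $\mathcal M$ back along $(g,g^{-1})$ shows that $g^{-1}$ has a lift whenever $g$ does. Correcting that lift by an element of $\mathcal P(X)$ gives an inverse.

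A unipotent subgroup is contractible, and $\kappa$ vanishes on its Lie algebra. Its inclusion therefore has exactly one lift with $\beta=0$, which we pull back. The compatibilities follow from (2.4) and (G2) on the subgroup and its square. $\square$

**Proof of Lemma 2.** It suffices to treat the universal parameter spaces. By (2.4), $\beta(h_i)$ is the real part of a holomorphic 2-form on $\mathbb C^*$, so it vanishes. Also $h_i(1)=1$.

Write $\xi=t^{-1}dt=\sum\xi_i\alpha_i^\vee$ and $b_{ij}=b(\alpha_i^\vee,\alpha_j^\vee)$. Then
$$\beta(\sigma(t))=\tfrac1{4\pi}\mathrm{Re}\sum_{i<j}\big(2b_{ij}-(b_{ij}+b_{ji})\big)\xi_i\xi_j=\tfrac1{4\pi}\mathrm{Re}\,b(\xi,\xi).$$
For 1-forms, $\kappa(\xi,\xi')=b(\xi,\xi')-b(\xi',\xi)$. Hence both sides of the second identity in (2.7) have the 2-form
$$\tfrac1{4\pi}\mathrm{Re}\big[b(\xi,\xi)+b(\xi',\xi')-b(\xi,\xi')+b(\xi',\xi)\big].$$
They agree for $t=1$ and for $t'=1$, so (U) applies. The same argument proves (2.8), because $\mathfrak t$ is orthogonal to the Lie algebras of $N_\pm$.

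For (2.9), first let $n=y_i(z)$, so that $f=1+cz$. We claim that on the torus with coordinates $(c,f)$,
$$\hat x_i(c)\,\hat y_i(z)=\{c,f\}^{q_i}\,\hat y_i(z/f)\,h_i(f)\,\hat x_i(c/f).\tag{A.1}$$
For $c=1$ this is (2.5), and for $f=1$ it is trivial. Choose a local square root of $c$ and conjugate the identity for $c=1$ by $h_i(\sqrt c)$. By (2.7) and (2.3), this multiplies $h_i(f)$ by $\{\sqrt c,f\}^{2q_i}=\{c,f\}^{q_i}$. Together with (2.8), it gives (A.1) locally. So both sides have the same 2-form, and (U) gives (A.1) globally.

In general, write $n=n_0\,y_i(z)$, with $n_0$ in the subgroup generated by the negative root groups other than that of $-\alpha_i$. This subgroup is normalized by the $x_i(c)$ and generates a unipotent group with them. Thus $\hat x_i(c)\hat n_0=\hat n_0'\hat x_i(c)$ with $n_0'\in N_-$, and (2.9) follows from (A.1). $\square$

**Proof of Lemma 4.** On $\mathcal O_a\cap\mathcal O_{a'}$, write
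$$a'a^{-1}n_a=n_{a'}\,\tau\,w,\qquad\tau\in\mathbf T,\quad w\in N_+.$$
The maps $n_a,n_{a'},\tau,w$ depend only on the point of $G/T$. They are therefore defined on this subset of $G'$, with values in the simply connected group $\mathbf G$. Moreover $t_{a'}=\tau t_a$. Put
$$\hat\tau=\hat n_{a'}^{-1}\,a'a^{-1}\,\hat n_a\,\hat w^{-1},\qquad L_{aa'}=\sigma(\tau)\,\hat\tau^{-1}\,\{\tau,t_a\}_b^{-1}.$$
For a move by $N_-$ we have $\hat\tau=1$. For a move by $x_i(c)$, (2.9) gives $\hat\tau=\{c,f\}^{q_i}h_i(f)$, where $f$ is the ratio of minors in (3.3). This proves (3.3).

Let $\hat\tau'$ belong to the pair $(a',a'')$. By (2.8), the lift belonging to $(a,a'')$ is $\hat\tau'\hat\tau$. By (2.7),
$$L_{aa''}=\big(\sigma(\tau)\hat\tau^{-1}\big)\big(\sigma(\tau')\hat\tau'^{-1}\big)\,\{\tau,t_a\}_b^{-1}\{\tau',\tau t_a\}_b^{-1}=L_{aa'}L_{a'a''}.$$

The curvatures may be computed on $G\times\mathbb R^m$. On $G\times\{0\}$, Lemma 2 gives $s(a'g)=L_{aa'}\,a'a^{-1}s(ag)$. Together with (2.10), this proves both curvature identities there. Restoring $\vartheta$ adds to $B_a$ the closed form
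$$\tfrac1{4\pi}\mathrm{Re}\big[2\,b\big(t(ag)^{-1}dt(ag),\zeta\big)+b(\zeta,\zeta)\big],\qquad\zeta=2\pi i\,d\vartheta.$$
It adds $\frac1{2\pi}\mathrm{Re}\,b(\tau^{-1}d\tau,\zeta)$ to the curvature of $L_{aa'}$. So both identities persist.

Finally, let $g$ represent the flag of $p$. After moves by $N_-$ at both ends, $ag$ and $a'g$ lie in $\mathbf TN_+$. Then $a'a^{-1}\in\mathbf TN_+$ is a product of elements $x_i(c)$ and $f^{\alpha_i^\vee}$. Replace each of the latter by the four factors in (2.5). Their partial products, taken from the right, lie in $\mathcal O$. Since $\mathcal O\,\mathbf TN_+=\mathcal O$, every chart of the resulting chain contains $p$. $\square$

## Appendix B

**The presentation $M=P/K$.** Let $G\times\mathbb R^n$ be the universal cover of the compact group defining $M$. The lifts of the given transformations form a closed subgroup $\tilde K\subset J\times\mathbb R^n$ that acts freely with quotient $M$. It contains a full lattice $\mathbb L_0$ of pure translations, and $\tilde K/\mathbb L_0$ is compact. Hence $V=v(\tilde K^0)$ is a subspace rational with respect to $\mathbb L_0$, and $v(\tilde K)/V$ is discrete.

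Choose a rational complement $\mathbb R^m$ of $V$, and let $K$ be its preimage in $\tilde K$. Each $\tilde K$-orbit meets $G\times\mathbb R^m$ in exactly one $K$-orbit. The group $v(K)$ is discrete, and $K$ contains the full lattice $\mathbb L=\mathbb L_0\cap\mathbb R^m$.

**Proof of Lemma 5.** By (2.2), pairs $(g,\beta)$ form a group with product $(gg',\beta+\beta'+\rho(g,g'))$. Formula (4.2) says that, for local representatives $k_1,k_2$,
$$(k_1,0)\,(g,0)\,(k_2,0)^{-1}=(kg,\varrho(k,g)).\tag{B.1}$$
Condition (4.1) gives $H(k_1)=H(k_2)$ and $\rho(k_1',k_1)=\rho(k_2',k_2)$. The first two identities of (4.4) follow, also on $\mathbf K$. The second one reads
$$R(k^{-1}\eta k+k^{-1}dk,\ g)=R(\eta,kg)+\varrho(k,g),\qquad\eta=k'^{-1}dk'.$$
This is a pointwise identity, so it holds for every $\mathfrak k$-valued 1-form $\eta$. Take $\eta=-\Theta(kp)$ and use $\Theta(kp)=k\Theta(p)k^{-1}+dk\,k^{-1}$. This gives the third identity. Hence $H+dC$ descends to $M$. The $dA_j$ descend because $\phi_j(dk\,k^{-1})$ is closed and $v$ is locally constant.

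The space $M$ is the quotient of $(G/K^0)\times(\mathbb R^m/\mathbb L)$ by a finite group acting on the second factor by translations. In the homotopy fibration $G\to G/K^0\to BK^0$, the class $[H]$ transgresses to a fixed nonzero multiple of the polynomial $\kappa(\eta_1,\eta_1)-\kappa(\eta_2,\eta_2)$ [22]. The base has no odd real cohomology. Therefore, with real coefficients:

- $H^1(G/K^0)=0$;
- $H^2(G/K^0)$ is identified with the $K^0$-invariant linear forms $\phi$ on $\mathfrak k$, through $[d\phi(\Theta)]$;
- $H^3(G/K^0)$ is identified with the levels satisfying (4.1), through $[H+dC]$.

The Künneth formula and passage to invariants give the last assertion. $\square$

**Proof of Lemma 6.** First consider conjugation by $f^{\lambda_2}$. Since $H_2(\mathbb C^*\times\mathbf G)=0$, there is an isomorphism of the type of $\mathcal A$ for this action. It is unique if we require that it fix the lift $1$ over $\mathbb C^*\times\{1\}$. This defines $\mathrm{Ad}(f^{\lambda_2})$.

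By (B.1), composing this isomorphism with $\mathcal M$ in the two possible orders gives isomorphisms between the same gerbes over $\mathbb C^*\times\mathbf G^2$. They agree on $\mathbb C^*\times\{(1,1)\}$, hence everywhere. Thus $\mathrm{Ad}(f^{\lambda_2})$ respects products. Its stated effect on letters follows from (U) on $\mathbb C^*\times\mathbb C$, because $\varrho$ vanishes there.

By (B.1), the right-hand sides of (i) and (ii) come from isomorphisms of the type of $\mathcal A$ over their parameter spaces. Composing those in (ii) gives one over $\mathbf S\times\mathbf G$. Hence the flat gerbe $\mathrm{act}^*\mathcal G\otimes(\mathrm{pr}^*\mathcal G\otimes\mathcal I_\varrho)^{-1}$ on $\mathbf K^0\times\mathbf G$ is trivial on $\mathbf S\times\mathbf G$. As in the proof of Theorem 1(c), the map $H_2(S)\to H_2(K^0)$ is onto. So this flat gerbe is trivial, and $\mathcal A$ exists over $\mathbf K^0\times\mathbf G$. Its choices form a torsor under $\mathrm{Hom}(\pi_1(K^0),U(1))$.

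Every choice satisfies (i), because the parameter spaces are simply connected. It satisfies (ii) for some constants, because every flat bundle on $\mathbb C^*$ has the form $\{\epsilon,f\}$. It satisfies (iii) on $\mathbf K^0\times\mathbf K^0$, because the two sides differ by a flat bundle that is trivial on both factors. Its constants therefore solve the coroot equations.

The solutions of those equations form a torsor under the characters of the cocharacter lattice of $S$ that are trivial on coroots. This is again $\mathrm{Hom}(\pi_1(K^0),U(1))$, so every solution occurs. On the other components, define $\mathcal A$ by (iii). $\square$
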